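# Domains on which differences describe the traces of Besov-type spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all domains $\Omega\subset\mathbb R^n$ on which the traces of Besov spaces, of constant or variable smoothness, are described by averaged differences along segments lying in $\Omega$. They are the domains that satisfy the measure density condition and a visibility condition: whenever a set divides the part of $\Omega$ in a small ball into two substantial pieces, a fixed proportion of the segments in a comparable ball lie in $\Omega$ and join the set to its complement. No topological assumptions are made. This class is strictly larger than the class of $(\varepsilon,\delta)$-domains. The two classes agree among domains with exterior corkscrews.

## 1. Introduction

The classical way to measure the smoothness of a function on a domain $\Omega$ is by differences $\Delta^l_hf(x)$ along segments $[x,x+lh]\subset\Omega$. A basic question is whether the resulting norm describes the trace on $\Omega$ of the Besov space on $\mathbb R^n$. For Lipschitz domains this goes back to Nikol'skii and Besov. For the $(\varepsilon,\delta)$-domains of Jones [14], such descriptions are due to Shvartsman (see the references in [18]), Seeger [16] and DeVore and Sharpley [9]; see also [15]. Tyulenev [20] obtained one, in terms of averaged differences, for Besov-type spaces of variable smoothness.

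These results give sufficient conditions on the domain. Converse results are known for finitely connected planar domains [14], [8]. There are also descriptions which ignore the way $\Omega$ is connected. They use differences over all pairs of points, or local polynomial approximations, and need only density or thickness assumptions [7], [13], [18], [22]. To our knowledge, the domains for which differences inside $\Omega$ describe the trace have not been characterized.

The purpose of this paper is to give such a characterization in every dimension (Theorem 2.1). We introduce *V-domains*, defined by counting the segments that lie in $\Omega$. On a V-domain the description of [20] holds for all orders of differences, all exponents and all admissible variable smoothness. Conversely, suppose that it holds for the classical spaces $B^s_{p,q}$ with one pair $p,q\in[1,\infty)$, one order $l>n/p$ and all $0<s\le n/p$. Then $\Omega$ is a V-domain.

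A V-domain need not contain balls of size comparable to the scale, so the reflection of Whitney cubes used in [9], [14], [20] is not available. We replace it by a Whitney-type inequality that uses only a small proportion of the segments. This inequality resembles the low-degree test of Arora and Sudan [1], and its proof uses the box-counting argument of Erdős [10]. The converse rests on two other tools. One is a stability argument on the interpolation scale, in the spirit of [17], [2]. The other is the velocity averaging lemma of kinetic theory [11]. We prove both in the forms needed.

## 2. Notation, definitions and statement of the problem

Throughout, $n\ge2$ and $\Omega\subset\mathbb R^n$ is a nonempty connected open set. Functions are real-valued and Borel. We write $|E|$ for Lebesgue measure in the appropriate dimension and $dv$ for normalized measure on the unit sphere $S$. The family of closed dyadic cubes of side $2^{-k}$ is $\mathcal D_k$, and $I=[-1,1]^n$. Concentric dilates of balls and cubes are denoted by $\lambda B$ and $\lambda Q$. The space of polynomials of degree less than $l$ is $\mathcal P_l$. We put
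$$\langle g\rangle_{Q,u}=|Q|^{-1/u}\|g|L_u(Q)\|.$$
Infinite exponents are treated in the usual way. The symbol $\lesssim$ hides a constant independent of the functions, locations and scales involved.

Let $\Delta^l(h,\Omega)f(x)$ be the $l$-th difference $\Delta_h^lf(x)$ if $[x,x+lh]\subset\Omega$, and zero otherwise. Set
$$\delta_k^\Omega f(x)=\Big(2^{2kn}\int_{x+2^{-k}I}\int_{2^{-k}I}|\Delta^l(h,\Omega)f(y)|^r\,dh\,dy\Big)^{1/r}.$$

**Definition 2.1** ([20]). Let $l\in\mathbb N$, $0<r<\infty$, $r\le p\le\infty$ and $1/\sigma=1/r-1/p$. A sequence $\{t_k\}_{k\ge0}$ of positive functions in $L_p^{\rm loc}$ is *admissible* if there are $0<\alpha_1\le\alpha_2<l$ such that, for $0\le k\le j$ and touching cubes $Q,Q'\in\mathcal D_k$,
$$\langle t_k\rangle_{Q,p}\,\langle t_j^{-1}\rangle_{Q,\sigma}\lesssim2^{\alpha_1(k-j)},\tag{2.1}$$
$$\langle t_j\rangle_{Q,p}\lesssim2^{\alpha_2(j-k)}\langle t_k\rangle_{Q,p},\qquad \langle t_k\rangle_{Q,p}\lesssim\langle t_k\rangle_{Q',p}.\tag{2.2}$$

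**Definition 2.2** ([20]). For $0<q\le\infty$ put
$$\mathcal N_\Omega(f)=\Big(\sum_{k\ge1}\|t_k\,\delta^\Omega_kf|L_p(\Omega)\|^q\Big)^{1/q}+\Big\|\,t_0\,\|f|L_r((\cdot+I)\cap\Omega)\|\ \Big|L_p(\Omega)\Big\|.$$
The space $\widetilde B^l_{p,q,r}(\{t_k\})$ has the quasi-norm $\mathcal N_{\mathbb R^n}$. Its restriction to $\Omega$, with the quotient quasi-norm, is $\widetilde B^l_{p,q,r}(\Omega,\{t_k\})$.

**Remark 2.1.** Let $t_k=2^{ks}$, $0<s<l$ and $r=p\in[1,\infty)$. Then $\widetilde B^l_{p,q,p}(\{t_k\})$ is the classical space $B^s_{p,q}(\mathbb R^n)$. Define the averaged modulus of smoothness by
$$\omega_k(f)=\Big(2^{kn}\int_{2^{-k}I}\|\Delta^l(h,\Omega)f|L_p(\Omega)\|^p\,dh\Big)^{1/p}.$$
By Fubini's theorem,
$$\mathcal N_\Omega(f)\lesssim\|f|L_p(\Omega)\|+\Big(\sum_{k\ge1}(2^{ks}\omega_k(f))^q\Big)^{1/q}.\tag{2.3}$$

Theorem 4.1 of [20] asserts that on $(\varepsilon,\delta)$-domains
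$$\|f|\widetilde B^l_{p,q,r}(\Omega,\{t_k\})\|\approx\mathcal N_\Omega(f).\tag{2.4}$$

**Problem.** Find all domains on which (2.4) holds.

A pair $(y,z)$ is called *visible* if $[y,z]\subset\Omega$. For a measurable set $A\subset\Omega$ and a ball $B$, let
$$X(A,B)=\big|\{(y,z)\in(A\cap B)\times(B\setminus A):\ [y,z]\subset\Omega\}\big|.$$

**Definition 2.3.** We call $\Omega$ a *V-domain* if the following two conditions hold.

- **(V1)** There is $\theta>0$ such that $|\Omega\cap B(x,\rho)|\ge\theta\rho^n$ for all $x\in\Omega$ and $0<\rho\le1$.
- **(V2)** For every $\eta>0$ there are $\lambda\ge1$, $c>0$ and $\rho_0\in(0,1]$ such that, for every ball $B=B(x,\rho)$ with $x\in\Omega$, $\rho\le\rho_0$, and every measurable $A\subset\Omega$,
$$\min\{|A\cap B|,\ |(\Omega\setminus A)\cap B|\}\ge\eta\rho^n\quad\Longrightarrow\quad X(A,\lambda B)\ge c\rho^{2n}.$$

**Theorem 2.1.** *The following are equivalent.*

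1. *$\Omega$ is a V-domain.*
2. *The equivalence (2.4) holds for all $l\in\mathbb N$, $0<r<\infty$, $r\le p\le\infty$, $0<q\le\infty$ and all admissible $\{t_k\}$.*
3. *There are $p,q\in[1,\infty)$ and an integer $l>n/p$ such that, for every $s\in(0,n/p]$, each $f$ for which the right-hand side of (2.3) is finite extends to a function in $B^s_{p,q}(\mathbb R^n)$.*

The implication $2\Rightarrow3$ follows from Remark 2.1. We prove $1\Rightarrow2$ in Section 3 and $3\Rightarrow1$ in Section 4.

**Remark 2.2.** The theorem concerns the scale of spaces as a whole. We do not describe the domains that work for a single value of $s$. If the average over $h$ in $\omega_k$ is replaced by a supremum, the V-condition remains sufficient, but we do not claim that it is necessary.

We use two classical inequalities.

*Remez's inequality* [6]. If $H$ is a subset of a ball $B$ with $|H|\ge c|B|$, and $P$ is a polynomial of bounded degree, then
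$$\sup_B|P|\lesssim\Big(\frac1{|H|}\int_H|P|^u\Big)^{1/u},\qquad 0<u\le\infty .$$
By Markov's inequality, the derivatives of $P$ satisfy the corresponding scaled bounds.

*Whitney's inequality* (see [19], [9] and [20, (2.13)]). Let $J\subset\mathbb R^d$ be a cube, $g\in L_r(J)$ and $0<r<\infty$. Put $E(g,J)=\inf_{P\in\mathcal P_l}\int_J|g-P|^r$. Then
$$E(g,J)\lesssim\frac1{|J|}\iint_{x,\,x+lh\in J}|\Delta^l_hg(x)|^r\,dx\,dh.\tag{2.5}$$

## 3. Traces of the spaces $\widetilde B^l_{p,q,r}(\{t_k\})$ on V-domains

In this section $\Omega$ is a V-domain, and $l,r,p,q,\{t_k\}$ are fixed as in statement 2 of Theorem 2.1.

**Lemma 3.1.** *For a bounded interval $J\subset\mathbb R$ and $g\in L_r(J)$,*
$$|J|^nE(g,J)\lesssim\iint_{x,\,x+lh\in J}|\Delta_h^lg(x)|^r\,|h|^{n-1}\,dx\,dh.$$

**Proof.** It suffices to show that the steps $|h|<|J|/(16l^2)$ can be omitted in (2.5). Expanding $\sum_{j=0}^l(-1)^j\binom lj\Delta^l_{h+ju}g(x)$ gives the identity
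$$\Delta_h^lg(x)=\sum_{j=1}^l(-1)^j\binom lj\big[\Delta^l_{ju}g(x+jh)-\Delta^l_{h+ju}g(x)\big].$$
Take $|J|/(8l^2)\le|u|\le|J|/(4l^2)$, with $u$ pointing from $x$ to the farther end of $J$. Then all nodes lie in $J$, and all steps on the right have length at least $|J|/(16l^2)$. Raise to the power $r$, average over $u$, and integrate in $x$ and $h$. ∎

The next lemma is a Whitney inequality in measure.

**Lemma 3.2.** *Let $0<\eta\le\theta/3$, and take $\lambda,\rho_0$ from (V2). Let $B=B(x_0,\rho)$ with $x_0\in\Omega$, $\rho\le\rho_0$. Let $f\in L_r(\Omega\cap\lambda B)$, and put*
$$\mathfrak d=\Big(\rho^{-2n}\iint_{[y,y+lh]\subset\Omega\cap\lambda B}|\Delta^l_hf(y)|^r\,dy\,dh\Big)^{1/r}.$$
*Then there is $P\in\mathcal P_l$ such that*
$$|\{x\in\Omega\cap B:\ |f(x)-P(x)|>C\mathfrak d\}|\le\eta\rho^n,$$
*where $C$ does not depend on $f$ or $B$.*

**Proof.** We prove the assertion with $\mathfrak d$ replaced by any positive upper bound for it. The case $\mathfrak d=0$ follows by letting this bound tend to zero, since the polynomials then converge by (V1) and Remez's inequality. After rescaling, $\rho=1$ and $\mathfrak d\le1$.

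Put $G=\Omega\cap\lambda B$. Fix a small $\epsilon>0$, to be chosen in Step 4 in terms of $n$, $\lambda$ and the constant $c$ in (V2). In Steps 1–3, constants may depend on $n,l,r,\lambda,\epsilon$.

A *chord* is a component of the intersection of $G$ with a line. Let $dL$ be the invariant measure on lines. Polar coordinates give
$$\iint_{[y,z]\subset G}\Phi(y,z)\,dy\,dz=c_n\int\sum_{J\subset L}\iint_{J\times J}\Phi(y,z)\,|y-z|^{n-1}\,dy\,dz\,dL,\tag{3.1}$$
where the sum is over chords. Together with Lemma 3.1, this yields
$$\int\sum_{J\subset L}|J|^nE(f,J)\,dL\lesssim1.\tag{3.2}$$

*Step 1. Good directions.* We construct a measurable set $\Gamma\subset G\times S$, symmetric under $v\mapsto-v$, polynomials $p_J\in\mathcal P_l$, and constants $\epsilon_1,M$ with two properties.

- **(a)** If $(x,v)\in\Gamma$ and $J$ is the chord through $x$ in direction $v$, then $[x-\epsilon_1v,x+\epsilon_1v]\subset J$ and $|f(x)-p_J(x)|\le M$.
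- **(b)** Call a visible pair $(y,z)\in G^2$ with direction $v$ *good* if $(y,v),(z,v)\in\Gamma$. The visible pairs in $G^2$ that are not good have measure at most $\epsilon$.

First discard the chords with $|J|<\epsilon_0$ or $E(f,J)>M_0$. By (3.1) and (3.2), they carry visible pairs of measure $O(\epsilon_0^n+M_0^{-1})$.

On each remaining chord choose $p_J$ with $\int_J|f-p_J|^r\le2M_0$. Taking the first suitable member of a countable dense subset of $\mathcal P_l$ makes this choice measurable. Now discard the points within $\epsilon_1$ of the ends of $J$, and those where $|f-p_J|>M$. A line contains at most $2\lambda/\epsilon_0$ remaining chords, so this removes visible pairs of measure $O((\epsilon_1+M_0M^{-r})/\epsilon_0)$.

Choosing $\epsilon_0,M_0$ and then $\epsilon_1,M$ gives (a) and (b).

*Step 2. One polynomial piece.* Let $Y_0$ be the set of $x\in G$ for which $\{v:(x,v)\in\Gamma\}$ has measure at least $\epsilon$. We claim that every $Y\subset Y_0$ with $|Y|\ge\epsilon$ contains a set $Y'$ with $|Y'|\gtrsim1$ on which $|f-P|\lesssim1$ for some $P\in\mathcal P_l$.

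Passing to a subset, assume that $\operatorname{diam}Y<\epsilon_1$ and $|Y|\gtrsim1$. Let $N$ be the number of multi-indices $\nu$ of order $l$. For directions $v_1,\dots,v_n,w_1,\dots,w_N$, let $W$ be the set of $x\in Y$ such that $(x,v)\in\Gamma$ for each of these directions $v$.

The mean of $|W|$ over all tuples of directions is at least $\epsilon^{n+N}|Y|$. Hence $|W|\gtrsim1$ for a set of tuples of measure $\gtrsim1$. The function $\det(v_1,\dots,v_n)\det(w_i^\nu)$ vanishes only on a null set of tuples. We can therefore fix a tuple for which $|W|$ and the absolute values of both determinants are $\gtrsim1$.

By (a), the points of $W$ on a line in one of the chosen directions belong to a single chord $J$, and $|f-p_J|\le M$ at these points.

Use coordinates with axes $v_1,\dots,v_n$. Consider the arrays $(z_i^j)$, $1\le i\le n$, $0\le j\le l$, for which the whole grid $\prod_i\{z_i^0,\dots,z_i^l\}$ lies in $W$. Jensen's inequality, applied in each of the $n$ coordinates, shows that these arrays have measure $\gtrsim|W|^{(l+1)^n}\gtrsim1$. This remains true if we require $|z_i^j-z_i^{j'}|\ge c'$ for $j\ne j'$, with $c'$ a small constant. By Fubini's theorem we can fix all $z_i^j$ with $j\ge1$ so that the possible points $x=(z_1^0,\dots,z_n^0)$ form a set $Y'\subset W$ with $|Y'|\gtrsim1$.

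Let $\Pi_i$ be Lagrange interpolation in the $i$-th variable at $z_i^1,\dots,z_i^l$, and put $\widetilde P=\Pi_1\cdots\Pi_nf$. On the grid associated with $x\in Y'$ we have $|f-\Pi_if|\lesssim1$. Since
$$f-\widetilde P=\sum_{i=1}^n\Pi_1\cdots\Pi_{i-1}(f-\Pi_if),$$
it follows that $|f-\widetilde P|\lesssim1$ on $Y'$.

It remains to lower the total degree of $\widetilde P$. Fix $w=w_i$. The lines in direction $w$ that meet $Y'$ in length $\gtrsim1$ have cross-section of measure $\gtrsim1$. On each of them $|\widetilde P-p_J|\lesssim1$ on a set of length $\gtrsim1$. The one-dimensional Remez inequality gives
$$|\partial_w^l\widetilde P|=|\partial_w^l(\widetilde P-p_J)|\lesssim1$$
on bounded parts of these lines. The $n$-dimensional inequality extends this bound to $\lambda B$. As $|\det(w_i^\nu)|\gtrsim1$, all derivatives of $\widetilde P$ of order $l$ are $O(1)$ on $\lambda B$. The Taylor polynomial $P\in\mathcal P_l$ of $\widetilde P$ at $x_0$ proves the claim.

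*Step 3. Linking the pieces.* Repeating Step 2, we get disjoint sets $Y_1,\dots,Y_m\subset Y_0$ and polynomials $P_i\in\mathcal P_l$ such that
$$m\lesssim1,\qquad |f-P_i|\lesssim1\ \text{ on }Y_i,\qquad\Big|Y_0\setminus\bigcup_{i\ge1}Y_i\Big|<\epsilon .$$
Say that $i$ and $j$ are *linked* if the good pairs in $Y_i\times Y_j$ have measure at least $\epsilon/m^2$. We show that then $|P_i-P_j|\lesssim1$ on $\lambda B$.

By (a), a line contains $O(1)$ chords that carry good pairs. So (3.1) gives a direction $v$ and a family of lines in that direction, with cross-section $\gtrsim1$, having the following property. Each line contains a chord $J$ on which both $Y_i$ and $Y_j$ meet $\{x:(x,v)\in\Gamma\}$ in length $\gtrsim1$. By Remez's inequality, both $P_i$ and $P_j$ are within $O(1)$ of $p_J$ on $J$. Thus $|P_i-P_j|\lesssim1$ on a set of measure $\gtrsim1$, and hence on $\lambda B$.

Call the union of the sets $Y_i$ over a connected component of the graph of links a *cluster*. On each cluster, $f$ is within $O(1)$ of a single polynomial from $\mathcal P_l$.

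*Step 4. One cluster is large.* Put $R=G\setminus\bigcup_{i\ge1}Y_i$. By the definition of $Y_0$, the good pairs with an endpoint in $R$ have measure at most $C(n,\lambda)\epsilon$. Hence, if $A$ is a union of some clusters and a measurable subset of $R$, then
$$X(A,\lambda B)\le(2+C(n,\lambda))\epsilon .$$
Choose $\epsilon$ so that the right-hand side is less than the constant $c$ in (V2). Then every such $A$ satisfies
$$\min\{|A\cap B|,\ |(\Omega\setminus A)\cap B|\}<\eta.\tag{3.3}$$

Split $R$ into finitely many parts of measure less than $\eta$. Suppose that every cluster also met $B$ in measure less than $\eta$. Adding these sets one at a time, we would obtain $A$ with $\eta\le|A\cap B|<2\eta$. This contradicts (3.3), because $|\Omega\cap B|\ge3\eta$. So some cluster $A$ has $|A\cap B|\ge\eta$, and (3.3) gives $|(\Omega\setminus A)\cap B|<\eta$. ∎

**Theorem 3.1.** *The equivalence (2.4) holds on every V-domain.*

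**Proof.** Clearly $\mathcal N_\Omega(f)\le\mathcal N_{\mathbb R^n}(F)$ for every extension $F$ of $f$. Assume that $\mathcal N_\Omega(f)<\infty$. Then $|f|^r$ is integrable on bounded subsets of $\Omega$.

*Local polynomials.* Let $\mathcal A_k$ be the set of $Q\in\mathcal D_k$ such that $2Q$ meets $\Omega$. Choose $x_Q\in2Q\cap\Omega$, and put $B_Q=B(x_Q,4\sqrt n\,2^{-k})$. Apply Lemma 3.2 to $B_Q$ with $\eta=\theta(8\sqrt n)^{-n}/3$, and call the polynomial $P_Q$. We do this for $k\ge k_0$, where $k_0$ is fixed and large.

Choose $c_0$ such that $c_0Q$ contains $\lambda B_Q$, and also $\lambda B_R$ whenever $R\in\mathcal A_{k+1}$ and $2R$ meets $2Q$. Put
$$a_Q=\Big(2^{2kn}\iint_{[y,y+lh]\subset\Omega\cap c_0Q}|\Delta_h^lf(y)|^r\,dy\,dh\Big)^{1/r}\qquad(k>k_0),$$
and put $a_Q=\|f|L_r(\Omega\cap c_0Q)\|$ for $k=k_0$.

For $Q$ and $R$ as above, the ball $B(x_R,2^{-k-1})$ lies in $B_Q\cap B_R$. Each of the two exceptional sets covers at most a third of the part of $\Omega$ in this ball. Remez's inequality therefore gives
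$$\sup_{2Q}|D^\nu(P_R-P_Q)|\lesssim2^{k|\nu|}a_Q.\tag{3.4}$$
For $k=k_0$, the same bound holds for $P_Q$ itself, by Chebyshev's and Remez's inequalities.

*The sizes $a_Q$.* Write $t_Q=\|t_k|L_p(Q)\|$ for $Q\in\mathcal D_k$, and put $A_k=(\sum_{Q\in\mathcal A_k}t_Q^pa_Q^p)^{1/p}$. We claim that
$$\Big(\sum_{k\ge k_0}A_k^q\Big)^{1/q}\lesssim\mathcal N_\Omega(f).\tag{3.5}$$
Fix an integer $\kappa$ with $2^\kappa\ge c_0+2$; we may assume that $k_0\ge\kappa$. The sets $H_Q=\Omega\cap B(x_Q,2^{-k})$, $Q\in\mathcal A_k$, have bounded overlap. For $x\in H_Q$ we have
$$a_Q\lesssim\delta^\Omega_{k-\kappa}f(x)\quad(k>k_0),\qquad a_Q\le\|f|L_r((x+I)\cap\Omega)\|\quad(k=k_0).$$
Let $i=k-\kappa$ in the first case and $i=0$ in the second. By (V1), $H_Q$ occupies a fixed proportion of some $Q'\in\mathcal D_i$. Hölder's inequality and (2.1) give
$$1\lesssim\langle\chi_{H_Q}\rangle_{Q',r}\le\langle t_i\chi_{H_Q}\rangle_{Q',p}\,\langle t_i^{-1}\rangle_{Q',\sigma}\lesssim\|t_i|L_p(H_Q)\|/t_{Q'}.$$
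Also $t_Q\lesssim t_{Q'}$ by (2.2). This proves (3.5).

*The extension.* Let $\{\phi_Q\}_{Q\in\mathcal D_k}$ be a smooth partition of unity with $\operatorname{supp}\phi_Q\subset2Q$ and $|D^\nu\phi_Q|\lesssim2^{k|\nu|}$. For $k\ge k_0$ put
$$g_k=\sum_{Q\in\mathcal A_k}\sum_{R\in\mathcal A_{k+1}}\phi_Q\phi_R\,(P_R-P_Q),$$
adding the term $\sum_{Q\in\mathcal A_{k_0}}\phi_QP_Q$ when $k=k_0$. By (3.4),
$$|D^\nu g_k|\lesssim2^{k|\nu|}\sum_{Q\in\mathcal A_k}a_Q\chi_{2Q},\qquad|\nu|\le l.\tag{3.6}$$

We estimate $\delta_ig_k:=\delta_i^{\mathbb R^n}g_k$. For $k\le i$, use (3.6) with $|\nu|=l$ and then (2.2). This gives
$$\|t_i\,\delta_ig_k|L_p\|\lesssim2^{(k-i)(l-\alpha_2)}A_k.\tag{3.7}$$
For $k>i$ and $x\in Q\in\mathcal D_i$, we have $\delta_ig_k(x)\lesssim\sum_{Q'}\langle g_k\rangle_{Q',r}$, where the sum is over boundedly many nearby cubes $Q'\in\mathcal D_i$. Hölder's inequality and (2.1) give
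$$t_{Q'}\langle g_k\rangle_{Q',r}\lesssim2^{(i-k)\alpha_1}\|t_kg_k|L_p(Q')\|.$$
Moreover $\|t_kg_k|L_p\|\lesssim A_k$, by (3.6) and (2.2). Hence
$$\|t_i\,\delta_ig_k|L_p\|\lesssim2^{(i-k)\alpha_1}A_k.\tag{3.8}$$
The same argument with $i=0$ bounds the second term of $\mathcal N_{\mathbb R^n}(g_k)$ by $C2^{-k\alpha_1}A_k$.

The $\mu$-th powers of these functionals are subadditive for $\mu=\min\{1,r,q\}$. So $F=\sum_{k\ge k_0}g_k$ converges in $L_r^{\rm loc}$. By (3.5), (3.7), (3.8) and Young's inequality in $l_{q/\mu}$, we get $\mathcal N_{\mathbb R^n}(F)\lesssim\mathcal N_\Omega(f)$.

Finally, on $\Omega$ we have
$$\sum_{j=k_0}^{k-1}g_j=\sum_{Q\in\mathcal A_k}\phi_QP_Q .$$
For almost every $x\in\Omega$, the means of $|f-f(x)|^r$ over small balls centred at $x$ tend to zero. For such $x$, and cubes $Q$ with $x\in2Q$, we have $a_Q\to0$ as $k\to\infty$. Remez's inequality then gives $P_Q(x)\to f(x)$. Thus $F=f$ almost everywhere on $\Omega$. ∎

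**Remark 3.1.** For $r\ge1$ the extension can be made linear. Replace $P_Q$ by the $L_2(\Omega\cap B_Q)$-orthogonal projection of $f$ onto $\mathcal P_l$. By (V1) and (2.5), estimate (3.4) holds with $a_Q$ computed on $\mathbb R^n$ for the extension $F$ just constructed. The rest of the proof is unchanged.

## 4. Necessity of the visibility condition

In this section we assume statement 3 of Theorem 2.1 and fix its parameters $p,q,l$. For $f\in L_p(\Omega)$ and $k\in\mathbb Z$ put
$$K_k(f)=\inf_{g\in W^l_p(\mathbb R^n)}\big(\|f-g|L_p(\Omega)\|+2^{-kl}\|g|W^l_p(\mathbb R^n)\|\big).$$
Let $N_k(f)=\omega_k(f)$ for $k\ge1$, and $N_k(f)=\|f|L_p(\Omega)\|$ for $k\le0$. These are seminorms, and $N_k\lesssim K_k$. The sequence $K_k$ is nonincreasing and $2^{kl}K_k$ is nondecreasing.

By the open mapping theorem, the extension in statement 3 can be chosen with norm $\lesssim\|2^{ks}N_k(f)|l_q\|$. Since $B^s_{p,q}=(L_p,W_p^l)_{s/l,q}$ on $\mathbb R^n$ (see [4]), we obtain
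$$\|2^{ks}K_k(f)|l_q\|\le C_s\|2^{ks}N_k(f)|l_q\|,\qquad0<s\le n/p.\tag{4.1}$$

The first lemma passes from constant smoothness to a smoothness that is larger than $n/p$ at coarse scales and as small as we wish at fine scales.

**Lemma 4.1.** *For every $\alpha\in(0,n/p]$ there are $\beta\in(n/p,l)$ and $C$ such that*
$$K_k(f)\le C\sup_{j\in\mathbb Z}\ \min\{2^{(j-k)\alpha},2^{(j-k)\beta}\}\,N_j(f)\tag{4.2}$$
*for all $k$, provided that $\sup_j2^{j\alpha}K_j(f)<\infty$.*

**Proof.** Assume $f\ne0$, and write $K_k=K_k(f)$, $N_k=N_k(f)$. Fix $s\in[\alpha,n/p]$, and put $a_k=(2^{ks}K_k)^q$, $b_k=(2^{ks}N_k)^q$.

For $i<j$ choose $g_i,g_j$ that realize $K_i,K_j$ up to a factor 2, and let $g=(g_j-g_i)|_\Omega$. Then
$$K_k(g)\le4K_i\quad(k<i),\qquad K_k(g)\le4\cdot2^{(j-k)l}K_j\quad(k>j),$$
$$K_k(f-g)\le2K_j+2\cdot2^{(i-k)l}K_i\quad(i\le k\le j).$$
Apply (4.1) to $g$, use $N_k\lesssim K_k$, and sum the geometric series. We get, with a constant $A=A(s)\ge2$,
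$$\sum_{k=i}^ja_k\le A\Big(a_i+a_j+\sum_{k=i}^jb_k\Big).\tag{4.3}$$

We now use Widman's hole-filling argument [21]. Fix $k$, and let $S_m$ and $T_m$ be the sums of $a_j$ and $b_j$ over $|j-k|\le m$. By (4.3), $S_{m-1}\le(1-1/A)S_m+T_m$. Iterating, and using (4.3) once more, we obtain
$$a_k\le A(1-1/A)^m(a_{k-m}+a_{k+m})+2AT_m.$$
Define $\xi>0$ by $(1-1/A)^{1/q}=2^{-2\xi}$, and let $U_s=(s-\xi,s+\xi)$. For all sufficiently large $m$, all $k$, and all $s',s''\in U_s$, it follows that
$$K_k\le\tfrac14\big(2^{-ms'}K_{k-m}+2^{ms''}K_{k+m}\big)+C_m\max_{|j-k|\le m}N_j.\tag{4.4}$$

Cover $[\alpha,n/p]$ by finitely many intervals $U_s$, and fix an $m$ that works for all of them. Choose numbers $\beta=s_0>s_1>\dots>s_L=\alpha$, with $n/p<\beta<l$, such that any two consecutive ones lie in a common interval of the cover. Put $s_i=\beta$ for $i<0$ and $s_i=\alpha$ for $i>L$.

Define $w_0=1$ and $w_i=2^{ms_i}w_{i-1}$ for $i\in\mathbb Z$. Then $w_i\approx\min\{2^{im\alpha},2^{im\beta}\}$. The sequence $y_i=w_iK_{k+im}$ is bounded, by the assumption on $f$. By (4.4),
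$$y_i\le\tfrac14(y_{i-1}+y_{i+1})+C\,w_i\max_{|j-k-im|\le m}N_j.$$
Taking the supremum over $i$ gives (4.2). ∎

We need two estimates for test functions. First, let $k\ge0$, and suppose that $f=0$ on $H_0$ and $f=1$ on $H_1$, where $H_i\subset\Omega\cap B(x,3\cdot2^{-k})$ and $|H_i|\ge\eta2^{-kn}$. Then
$$K_k(f)\ge c(\eta)2^{-kn/p}.\tag{4.5}$$
Indeed, Poincaré's inequality on the ball gives $P\in\mathcal P_l$ with $\|P|L_p(H_0)\|+\|P-1|L_p(H_1)\|\lesssim K_k(f)$, and Remez's inequality applies.

Second, fix $\varphi\in C_0^\infty(B(0,1))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(0,1/2)$. For $\rho\le1$, the function $\varphi_{x,\rho}=\varphi((\cdot-x)/\rho)$ satisfies
$$N_j(\varphi_{x,\rho})\lesssim\min\{1,(2^{-j}/\rho)^l\}\,|\Omega\cap B(x,2\rho)|^{1/p}.\tag{4.6}$$

To measure how far a point can see, put
$$d_v(x)=\operatorname{dist}\big(x,(x+\mathbb Rv)\setminus\Omega\big),\qquad W_\rho(x,v)=\min\{1,d_v(x)/\rho\},\qquad V_\rho(x)=\int_SW_\rho(x,v)\,dv.$$
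The function $W_\rho(\cdot,v)$ is $1/\rho$-Lipschitz along lines in direction $v$. The function $V_\rho$ vanishes outside $\Omega$ and increases as $\rho$ decreases.

**Lemma 4.2.** *Condition (V1) holds. Moreover, there is $\rho_1>0$ such that*
$$\int_{B(x,\rho)}V_\rho\gtrsim\rho^n\qquad(x\in\Omega,\ \rho\le\rho_1).$$

**Proof.** The proof of (V1) is an iteration of the kind used in [12]. Take $s=n/(2p)$, so that $B^s_{p,q}(\mathbb R^n)$ embeds in weak $L_{2p}$. Extending $\varphi_{x,\rho}|_\Omega$ and using (4.6), we get
$$|\Omega\cap B(x,\rho/2)|\lesssim\rho^{-n}|\Omega\cap B(x,2\rho)|^2.$$
Thus $m(\rho)=\rho^{-n}|\Omega\cap B(x,\rho)|$ satisfies $m(\rho/4)\le Cm(\rho)^2$ for $\rho\le1$. If $m(\rho)<1/(2C)$, then $m(4^{-i}\rho)\to0$. This is impossible, because $x$ is an interior point of $\Omega$.

For the second assertion, let $u=2^{-k}$ be small and let $f=\varphi_{x,u}$. Since $\Omega$ is connected, it contains a point at distance $2u$ from $x$. So (V1) and (4.5) give $K_k(f)\gtrsim u^{n/p}$.

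Apply (4.2) with $\alpha=n/p$. By (4.6), the terms with $|j-k|>J$ are too small to matter if the constant $J$ is large. Hence $N_j(f)\gtrsim u^{n/p}$ for some $j$ with $|j-k|\le J$, and $j\ge1$ if $u$ is small.

A nonzero difference of $f$ has a node in $B(x,u)$. Therefore the pairs $(y,h)\in B(x,u)\times2^{-j}I$ with $[y,y+h]\subset\Omega$ have measure $\gtrsim u^{2n}$. Discarding very short $h$, we find $c\in(0,1)$ such that the pairs $(y,v)\in B(x,u)\times S$ with $[y,y+cuv]\subset\Omega$ have measure $\gtrsim u^n$. For these pairs $d_v(y+cuv/2)\ge cu/2$. The assertion follows for $2u\le\rho<4u$. ∎

The next lemma is a finite-difference form of velocity averaging [11]. It shows that a set crossed by few visible segments is regular wherever the visibility is good.

**Lemma 4.3.** *Let $0<\tau\le\rho\le R$, let $B$ be a ball of radius $R$, and let $A\subset\Omega$ be measurable. For $|y|\le\tau$,*
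$$\int_B|(\chi_AV_\rho)(x+y)-(\chi_AV_\rho)(x)|^2\,dx\lesssim R^n(\tau/\rho)^{2/3}+\tau^{-n}X(A,4B).$$

**Proof.** Let $0\le\psi\le1$ be $1/R$-Lipschitz, equal to 1 on $2B$ and to 0 outside $3B$. Put $H=(\tau\rho^2)^{1/3}\in[\tau,\rho]$ and
$$u(x,v)=\psi(x)\chi_A(x)W_\rho(x,v),\qquad U(x,v)=\frac1H\int_0^Hu(x+hv,v)\,dh.$$
Denote averages over $v$ by $\bar u$ and $\bar U$. Then $\bar u=\chi_AV_\rho$ on $2B$.

For the Fourier transforms in $x$ we have $|\widehat U|\le\min\{1,2/|Hv\cdot\xi|\}\,|\widehat u|$. The square of this multiplier has integral $O(1/(H|\xi|))$ over $S$. The Cauchy–Schwarz inequality, Plancherel's theorem and the bound $|e^{iy\cdot\xi}-1|^2\le2\tau|\xi|$ give
$$\|\bar U(\cdot+y)-\bar U|L_2\|^2\lesssim(\tau/H)R^n.$$

Let $0<h\le H$. If $[x,x+hv]\not\subset\Omega$, then $W_\rho(x,v)\le h/\rho$. So $|u(x+hv,v)-u(x,v)|\lesssim H/\rho$, except when $(x,x+hv)$ is a visible pair in $4B$ with exactly one point in $A$. Treating $h\le\tau$ trivially, and using polar coordinates for $h>\tau$, we get
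$$\|\bar u-\bar U|L_2\|^2\lesssim R^n\big(H^2/\rho^2+\tau/H\big)+H^{-1}\tau^{1-n}X(A,4B).$$
Since $\tau/H=H^2/\rho^2=(\tau/\rho)^{2/3}$ and $H\ge\tau$, the lemma follows. ∎

Points of poor visibility may be almost dense in $\Omega$. Nevertheless, their measure decays like a power of the scale.

**Lemma 4.4.** *There are $\zeta>0$, $\gamma\in(0,1/4]$ and $k_1\in\mathbb N$ such that the sets $Z_k=\{x\in\Omega:V_{2^{-k}}(x)<\zeta\}$ satisfy*
$$|Z_{k+i}\cap Q|\lesssim2^{-\gamma i}|Q|\qquad(Q\in\mathcal D_k,\ k\ge k_1,\ i\ge0).$$

**Proof.** Choose $k_1$ with $2^{-k_1}\le\rho_1$. Fix $Q\in\mathcal D_k$, $k\ge k_1$. Put $V=V_{2^{-k}}$, and let $V^{(m)}$ be the average of $V$ over the cubes of $\mathcal D_{k+m}$. Lemma 4.3 with $A=\Omega$ gives, for $2^m\ge\sqrt n$,
$$\|V-V^{(m)}|L_2(Q)\|^2\lesssim2^{-2m/3}|Q|.\tag{4.7}$$
By Lemma 4.2 there is $c_1\in(0,2^{-n}]$, independent of $Q$, such that either $\frac12Q$ misses $\Omega$ or $\int_QV\ge2c_1|Q|$. Put $\zeta=c_1/2$.

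Let $M$ be a large integer. For $m\ge M$, let $\mathcal S_m$ consist of the cubes of $\mathcal D_{k+m}$ in $Q$ that meet $\Omega$ and on which $m$ is the first index $\ge M$ with $V^{(m)}<\zeta(1+1/m)$. In either of the two cases above,
$$\Big|\bigcup\mathcal S_M\Big|\le(1-c_1)|Q|.$$
For $m>M$ we have $V^{(m-1)}-V^{(m)}\ge\zeta/m^2$ on $\bigcup\mathcal S_m$. So (4.7) gives $|\bigcup\mathcal S_m|\le C2^{-m/2}|Q|$, with $C$ independent of $M$.

Let $i>M$. Since $Z_{k+i}\subset Z_k$, a point of $Z_{k+i}\cap Q$ that is not covered by $\mathcal S_M,\dots,\mathcal S_i$ satisfies $V^{(i)}-V\ge\zeta/i$. By (4.7), such points have measure at most $C2^{-i/2}|Q|$.

Let $b(i)$ be the supremum of $|Z_{k+i}\cap Q|/|Q|$ over $k\ge k_1$ and $Q\in\mathcal D_k$. We have shown that
$$b(i)\le(1-c_1)\,b(i-M)+C\sum_{M<m\le i}2^{-m/2}b(i-m)+C2^{-i/2}\qquad(i>M).$$
Choose $M$ with $C\sum_{m>M}2^{-m/4}\le c_1/4$. Then choose $\gamma\le1/4$ with $(1-c_1)2^{\gamma M}\le1-c_1/2$. Since $b\le1$, induction gives $b(i)\le2^{\gamma(M-i)}$. ∎

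**Theorem 4.1.** *Statement 3 of Theorem 2.1 implies that $\Omega$ is a V-domain.*

**Proof.** It remains to prove (V2). Fix $\alpha=\gamma/(4p)$ and the corresponding $\beta>n/p$ from Lemma 4.1. Let $B=B(x,\rho)$ and $A$ satisfy the hypothesis of (V2), and let $2^{-k-1}<\rho\le2^{-k}$.

Let $a,b$ be large integers, to be chosen in terms of $\eta$. Implicit constants below do not depend on $a$, $b$ or $\eta$. Assume that $k-a\ge k_1$; this determines $\rho_0$. Put
$$R=2^{a-k},\qquad\tau=2^{-2b}R,\qquad X=X(A,B(x,12R)),\qquad D=2^{-\gamma b}R^n+\tau^{-n}X.$$

*Regularity of $A$.* Let $\rho'=2^{-b}R$. Suppose that $z,z+y\in\Omega\setminus Z_{k-a+b}$ and $\chi_A(z)\neq\chi_A(z+y)$. Then the values of $\chi_AV_{\rho'}$ at these two points differ by at least $\zeta$. Lemmas 4.3 and 4.4 therefore give, for $|y|\le4\sqrt n\,\tau$,
$$|\{z\in B(x,3R):\ z,z+y\in\Omega,\ \chi_A(z)\ne\chi_A(z+y)\}|\lesssim D.\tag{4.8}$$

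*The test function.* On each half-open dyadic cube $Q$ of side $\tau$ that meets $\Omega$, put $u=1$ if $|A\cap3Q|\ge\frac12|\Omega\cap3Q|$, and $u=0$ otherwise. By (V1), $\chi_A$ takes the value $u|_Q$ on a subset of $\Omega\cap3Q$ of measure $\gtrsim\tau^n$. Integrating (4.8) in $y$, we obtain two facts:

- $u=\chi_A$ on $\Omega\cap B(x,2R)$ outside a set of measure $O(D)$;
- there are $O(D\tau^{-n})$ pairs of touching cubes that meet $\Omega\cap B(x,2R)$ and carry different values of $u$.

It follows that
$$2^{jn}\big|\{(z,h):\ h\in2^{-j}I,\ [z,z+h]\subset\Omega\cap B(x,2R),\ u(z)\ne u(z+h)\}\big|\lesssim D\min\{1,2^{-j}/\tau\}.\tag{4.9}$$
For $2^{-j}\ge\tau$, use the first fact and the bound $2^{jn}X\le D$. For $2^{-j}<\tau$, use the second fact, noting that $z$ lies within $2^{-j}$ of the boundary of its cube.

Let $f=u\,\varphi_{x,R}$ on $\Omega$. If $l\sqrt n\,2^{-j}\le R$, every segment that contributes to $N_j(f)$ lies in $B(x,2R)$. On such a segment, either $u$ has the same value at all nodes, so that $|\Delta_h^lf|\le|\Delta_h^l\varphi_{x,R}|$, or $u$ differs at two consecutive nodes. For the remaining $j$ we use $N_j(f)\lesssim R^{n/p}$. Thus (4.9) gives, for all $j$,
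$$N_j(f)\lesssim R^{n/p}\min\{1,(2^{-j}/R)^l\}+D^{1/p}\min\{1,2^{-j}/\tau\}^{1/p}.\tag{4.10}$$

*Choice of parameters.* Since $\alpha<1/p$, (4.10) and (4.1) show that Lemma 4.1 applies to $f$. In (4.2), use the exponent $\beta$ for the first term of (4.10) and the exponent $\alpha$ for the second. We obtain
$$K_k(f)\lesssim2^{-a\beta}R^{n/p}+2^{2b\alpha}D^{1/p}.$$
Hence
$$2^{kn}K_k(f)^p+2^{kn}D\lesssim2^{-a(\beta p-n)}+2^{an-\gamma b/2}+C_{a,b}\,2^{2kn}X.\tag{4.11}$$

On the other hand, $f=\chi_A$ on $\Omega\cap B$ outside a set of measure $O(D)$. So either $D\gtrsim\eta\rho^n$, or $f$ takes each of the values 0 and 1 on a subset of $\Omega\cap B$ of measure at least $\eta\rho^n/2$. By (4.5), in both cases the left-hand side of (4.11) is at least $c(\eta)>0$.

Choose $a$ so large that the first term on the right of (4.11) is negligible compared with $c(\eta)$. Then choose $b$ so that the same is true of the second term. We conclude that $X\ge c'(\eta)\rho^{2n}$. This is (V2) with $\lambda=24\cdot2^a$. ∎

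The proof of Theorem 2.1 is complete.

## 5. V-domains and $(\varepsilon,\delta)$-domains

Put $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. Recall that $\Omega$ is an *$(\varepsilon,\delta)$-domain* if any $x,y\in\Omega$ with $|x-y|<\delta$ are joined by a curve of length at most $|x-y|/\varepsilon$ on which $d(z)\ge\varepsilon|z-x||z-y|/|x-y|$. This is equivalent to the following two conditions at small scales $\rho$ (compare [3]).

- **(C)** Every ball $B(x,\rho)$ with $x\in\Omega$ contains a point where $d\ge c\rho$.
- **(H)** For every $a\in(0,1)$ there are $\lambda,\tau>0$ such that any $x,y$ with $|x-y|\le\rho$ and $d(x),d(y)\ge a\rho$ are joined by a curve in $B(x,\lambda\rho)\cap\{d>\tau\rho\}$.

Both conditions follow directly from the definition. For the converse, apply (C) near $x$ and $y$ at the scales $2^{-i}|x-y|$, and join consecutive points by polygonal paths using (H).

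We also use the standard porosity estimate, obtained by repeated subdivision of cubes. Suppose that every ball $B(z,\rho')$ with $z\in Z$ and $\tau\rho\le\rho'\le\rho$ contains a ball of radius $c\rho'$ disjoint from $Z$. Then $|Z\cap B(x,\rho)|=o(\rho^n)$ as $\tau\to0$, uniformly for fixed $c$.

We say that $\Omega$ has *exterior corkscrews* if every ball of radius $\rho\le1$ centred on $\partial\Omega$ contains a ball of radius $c\rho$ disjoint from $\Omega$.

**Theorem 5.1.** *Every $(\varepsilon,\delta)$-domain is a V-domain. If $\Omega$ has exterior corkscrews, then the statements of Theorem 2.1 hold if and only if $\Omega$ is an $(\varepsilon,\delta)$-domain.*

**Proof.** Assume (C) and (H). Then (V1) is clear. Let $A$ and $B$ satisfy the hypothesis of (V2). By (C) and porosity, $|B\cap\{0<d\le a\rho\}|\le\eta\rho^n/2$ for some $a=a(\eta)$. So there are two balls of a small radius comparable to $\rho$, centred in $B\cap\{d>a\rho\}$, in which $A$ and $\Omega\setminus A$ respectively have measure $\gtrsim\rho^n$.

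Slide the first ball to the second along a curve given by (H). It stays in $\Omega$, and at some position it contains measure $\gtrsim\rho^n$ of both sets. All pairs in that ball are visible, so (V2) holds.

Now let $\Omega$ be a V-domain with exterior corkscrews. The layer $\{0<d\le\tau\rho\}$ is porous at scales above $C\tau\rho$. Together with (V1), this gives (C).

To prove (H), apply (V2) to $B=B(x,2\rho)$, with $\eta$ a small multiple of $a^n$. Let $\tau<a/2$, and let $A$ be the component of $\lambda B\cap\{d>\tau\rho\}$ that contains $x$. Suppose that $y\notin A$. Then $A$ contains $B(x,a\rho/2)$ and misses $B(y,a\rho/2)$. Hence $X(A,\lambda B)\gtrsim\rho^{2n}$, uniformly in $\tau$.

Every segment counted in $X(A,\lambda B)$ passes within $\tau\rho$ of $\partial\Omega$. For fixed $h$, let $Z$ be the set of $z$ such that $[z,z+h]$ lies in $\Omega$ and has this property. Let $z\in Z$, with $z+th$ within $\tau\rho$ of $\partial\Omega$ for some $t\in[0,1]$. An exterior ball near $z+th$, translated by $-th$, lies near $z$ and misses $Z$. So $Z$ is porous at scales above $C\tau\rho$, uniformly in $h$. Integrating in $h$ gives $X(A,\lambda B)=o(\rho^{2n})$ as $\tau\to0$, a contradiction. ∎

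Without exterior corkscrews the two classes differ. Fix $b>1$. For each $j\ge1$, remove from $\mathbb R^n$ the closed balls of radius $a_j=2^{-jb}/4$ centred at the points of $2^{-j}\mathbb Z^n$ in the cube $3je_1+[0,1]^n$. Call the resulting domain $\Omega_b$. It fails (C), and so does every domain that differs from it by a null set.

**Theorem 5.2.** *The statements of Theorem 2.1 hold for $\Omega_b$ if and only if $b\ge n/(n-1)$.*

**Proof.** Condition (V1) is clear. Let $b\ge n/(n-1)$. A ball $B$ of radius $\rho\le1/2$ near the $j$-th cube meets $O(1+2^{jn}\rho^n)$ holes. Each hole blocks pairs in $B\times B$ of measure $O(a_j^{n-1}\rho^{n+1})$. So the pairs in $B\times B$ that are not visible have measure
$$O\big(((a_j/\rho)^{n-1}+\rho)\,\rho^{2n}\big).$$
This is less than $\eta^2\rho^{2n}/2$ if $M(\eta)a_j\le\rho\le\rho_0(\eta)$, and then the conclusion of (V2) holds with $\lambda=1$.

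If $\rho<M(\eta)a_j$ and $\rho_0$ is small enough, the relevant dilate of $B$ meets at most one hole. The proof of Theorem 5.1, applied to the exterior of a single ball, then gives (V2) with uniform constants.

Let $b<n/(n-1)$. We use the following theorem of Bourgain, Golse and Wennberg [5]. In the complement of the balls of radius $a<1/2$ centred at $\mathbb Z^n$, the proportion of pairs (point, direction) with free path longer than $T$ is $O(1/(Ta^{n-1}))$.

After rescaling, the proportion with free path longer than a fixed $t>0$ inside the $j$-th cube is $O(t^{-1}2^{-j(n-b(n-1))})$. This tends to zero as $j\to\infty$. Hence, in a ball of fixed radius inside that cube, the measure of all visible pairs tends to zero. Condition (V2) fails when $A$ is the part of $\Omega_b$ in a half-ball. ∎

**Remark 5.1.** The endpoint $s=n/p$ cannot be omitted from statement 3. Let $l=1$ and $p=q>n$. Take a bounded domain that is Lipschitz away from the origin and equals $\{|x_n|>|x'|\}$ near it. Condition (V2) fails at the origin. For $s<n/p$, however, one can extend from the two cones separately and glue the extensions with a cutoff that is homogeneous of degree zero and smooth away from the origin. Such a cutoff is a multiplier of $B^s_{p,p}(\mathbb R^n)$, by Hardy's inequality $\||x|^{-s}F|L_p\|\lesssim\|F|B^s_{p,p}\|$.
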